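\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notations}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\title{Big monodromy for intersections of translates\\ in arbitrary characteristic}
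\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W,Z\subset\bbP^n$ be subvarieties over a finite field, each carrying a
geometrically simple pure perverse sheaf. For generic $g\in\mathrm{PGL}_{n+1}$,
the varying part of the cohomology of $gW\cap Z$ is a single irreducible local
system. We show that its connected monodromy group is $\mathrm{SL}$,
$\mathrm{Sp}$ or $\mathrm{SO}$ when neither $W$ nor $Z$ is a linear space, a
quadric or a scroll, subject only to two inequalities between dimensions of
supports. The characteristic, the singularities and the ramification are
arbitrary. As consequences we obtain Sato--Tate laws for point counts and
exponential sums on $gW\cap Z$, and a strict form of the sign inequality for
$\chi(gW\cap Z)$.
\end{abstract}

\section{Introduction}

Let $W$ and $Z$ be subvarieties of a projective homogeneous space for a group
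$G$. When they are smooth and affine, the generic vanishing theorem of
Sch\"urmann--Simpson--Wang \cite{SSW25}, proved in every characteristic by
Rai--Shuddhodan \cite{RS25}, concentrates the cohomology of a generic
intersection $gW\cap Z$, with suitable supports, in one degree. Over a finite
field, sums over $gW\cap Z$ thereby become Frobenius traces of one local system
on an open subset of $G$ \cite[\S4]{RS25}. Generic vanishing does not say
whether this local system is non-zero, nor how the sums are distributed. Both
questions are answered by its monodromy. We compute the monodromy when the
homogeneous space is $\bbP^n$.

The known results concern much larger families. Deligne \cite[\S4.4]{Del80}
treated Lefschetz pencils of hypersurface sections of a smooth variety. Katz
raised the monodromy problem for transforms of perverse sheaves in
\cite{Kat93}. In \cite{Kat04,Kat05} he combined a fourth moment computation with
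Larsen's alternative to treat families in which the values at any four points
can be prescribed independently, such as the family of \emph{all} polynomials of
a given degree $\geq3$. That method leaves open the possibility of a finite
group, which is then excluded under further hypotheses, sometimes through the
classification of finite simple groups \cite{GT05}. On abelian varieties, big
monodromy theorems accompanying generic vanishing are due to Lawrence--Sawin
\cite{LS20} and Javanpeykar--Kr\"amer--Lehn--Maculan \cite{JKLM22}. Our family
is the orbit of one variety $W$, of any codimension and with no genericity
assumption, and we have no Picard--Lefschetz formula at our disposal.

The proof starts from the fact that the local system is Brylinski's Radon
transform \cite{Bry86} of an external product on the Segre variety of rank one
matrices. Its fourth moment then counts relations $T_1+T_2=T_3+T_4$ between such
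matrices, as in \cite{Kat05,FFK24}. Relations in which the sum has rank at most
one may make the count diverge, but we show that they affect only a negligible
set of $g$. The other relations pair collinear quadruples on $W$ with collinear
quadruples in the dual projective space, and can be estimated if $W$ does not
contain too many lines. To exclude finite monodromy we use integrality of
Frobenius eigenvalues, a criterion taken from Katz \cite[\S8.14]{Kat90}.
Integrality survives if we let $g$ degenerate to a matrix of lower rank, invert
it on its image, and degenerate again to rank one. There we find an eigenvalue
of weight $-1$.

\subsection{Summary of the main results}

Let $k_0$ be a finite field, $P=\bbP^n_{k_0}$ and $G=\mathrm{PGL}_{n+1}$. By a
\emph{simple pure sheaf} we mean a geometrically simple perverse $\Ql$-sheaf
which is pure of weight $0$. Every geometrically simple perverse sheaf over
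$k_0$ has a constant twist of this kind \cite{Laf02}. A simple pure sheaf on $P$
is \emph{linear} if geometrically it is a shifted constant sheaf on a linear
subspace. A non-constant simple pure sheaf $K$ has a Radon transform $\wh K$,
which is a simple pure sheaf on the dual space $P^\vee$
(\S\ref{sec:brylinski}).

An irreducible variety $W\subset P$ of dimension $b\geq1$ \emph{has few lines}
if the lines contained in it form a family of dimension at most $2b-4$ (the
empty family, when $b=1$). This holds unless $W$ is a linear space, or a quadric
or scroll of dimension at least $2$ (Lemma~\ref{lem:segre}).

\begin{nota}\label{nota:main}
Let $L$ and $K$ be non-constant simple pure sheaves on $P$, with supports $W$
and $Z$. Let $b,a,\wh b,\wh a$ be the dimensions of the supports of
$L,K,\wh L,\wh K$, and put
\[
d=a+b-n,\qquad \wh d=\wh a+\wh b-n.
\]
For $g$ in a dense open subset $U\subset G$, the groups
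$\mathrm H^{i-n}(gW\cap Z,\,g_*L\otimes K)(-n/2)$ form geometrically constant
local systems if $i\neq0$. For $i=0$ they form the sum of a geometrically
constant local system and a local system $\cV$ which is zero, or geometrically
irreducible and non-constant (Lemma~\ref{lem:structure}). Let $r$ be the rank of
$\cV$, and let $\Gamma\subset\mathrm{GL}_r$ be its geometric monodromy group.
\end{nota}

One has $\cV=0$ if $d<0$ or $\wh d<0$. If $d=0$ the generic intersection is
finite, and if $\wh d=0$ the same is true on the dual side. Our theorem concerns
the remaining range.

\begin{thm}\label{thm:main}
(see Theorems~\ref{thm:alternative} and~\ref{thm:infinite})
Suppose that $W$ has few lines, that $K$ is not linear, and that
$d,\wh d\geq1$. Then $\cV\neq0$, and the following hold.
\begin{enumerate}[(i)]
\item If $\Gamma$ is infinite, then $\Gamma^0$ is $\mathrm{Sp}_r$ or
$\mathrm{SO}_r$ when $K$ and $L$ are both geometrically self-dual, and
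$\Gamma^0=\mathrm{SL}_r$ otherwise.
\item The group $\Gamma$ is infinite if $Z$ has few lines, or if $a\leq\wh b$.
\end{enumerate}
\end{thm}

Some condition is needed in (ii), as del Pezzo surfaces of degree $2$ show
(Example~\ref{ex:E7}). We make no assertion when both supports are linear
spaces, quadrics or scrolls of dimension at least $2$, nor about homogeneous
spaces other than $\bbP^n$. In the following two cases the hypotheses on the
Radon transforms hold automatically.

\begin{cor}\label{cor:intro}(see Corollary~\ref{cor:cases})
\begin{enumerate}[(i)]
\item Let $W$ be any smooth hypersurface of degree at least $3$, with constant
coefficients. For every non-linear simple pure sheaf $K$ with support of
dimension at least $2$, the group $\Gamma^0$ is $\mathrm{SL}_r$, $\mathrm{Sp}_r$
or $\mathrm{SO}_r$, with $r\geq2$.
\item Let $W$ and $Z$ be smooth projective varieties with few lines, with
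constant coefficients, and let $d\geq1$. Then $r\geq2$, and $\Gamma$ is
$\mathrm{Sp}_r$ for $d$ odd, and $\mathrm O_r$ or $\mathrm{SO}_r$ for $d$ even.
\end{enumerate}
\end{cor}

For instance, in case (ii) with $d$ odd, the numbers
\[
q^{-d/2}\left(\#(gW\cap Z)(\bbF_q)-
\frac{\#W(\bbF_q)\,\#Z(\bbF_q)}{\#P(\bbF_q)}\right),\qquad g\in G(\bbF_q),
\]
are distributed, as $q\to\infty$, like the trace of a random element of
$\mathrm{USp}(r)$. Case (i) gives such a law for additive and multiplicative
character sums over the sections of any $Z$ by the translates of a single
smooth cubic. These consequences, and the strict form of the sign inequality of
\cite{SSW25,RS25}, are in Section~\ref{sec:arithmetic}.

\section{Notation and preliminaries}

We fix a prime $\ell$ invertible in $k_0$ and an isomorphism
$\Ql\simeq\mathbb C$. Purity refers to all complex absolute values, as in
\cite{Del80}. The adjectives \emph{constant} and \emph{self-dual} are always
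meant geometrically. The field $F$ runs over the finite extensions of $k_0$, and
\[
q=\#F,\qquad u=-\sqrt q.
\]
Asymptotic notation refers to $q\to\infty$ with the geometric data fixed.

Write $t_K$ for the trace function of a complex $K$, and put
$K\tw j=K[j](j/2)$, so that $t_{K\tw j}=u^{-j}t_K$. The trace functions over all
$F$ determine a class in the Grothendieck group \cite[1.1.2]{Lau87}. We write
$t\equiv t'$ if $t-t'$ is the trace function of a class pulled back from
$\operatorname{Spec}k_0$.

For a function $f$ on a finite set, $\|f\|$ and $\|f\|_4$ are its $\ell^2$ and
$\ell^4$ norms for the counting measure, $\bbE f$ is its mean, and
$f^\circ=f-\bbE f$. Convergence in $L^1$, in $L^2$ and in probability refers to
the uniform probability measure.

\subsection{Orthogonality relations}

Let $\mathcal F$ be lisse and pure of weight $0$ on a smooth geometrically
connected variety. By \cite[3.4.1, 1.3.9]{Del80}, it is geometrically semisimple
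and its connected geometric monodromy group is semisimple. By
\cite[3.3.1]{Del80}, $\bbE t_{\mathcal F}$ is the trace of Frobenius on the
geometric invariants, up to $O(q^{-1/2})$. In particular,
\begin{equation}\label{eq:limsup}
\limsup_{q\to\infty}|\bbE t_{\mathcal F}|
=\dim\mathcal F^{\pi_1^{\mathrm{geom}}}.
\end{equation}

Let $K$ be a simple pure sheaf on a smooth geometrically connected variety $X$,
with support $Z$ of dimension $a$. Choose a smooth dense open subset
$Z^\circ\subset Z$ on which $K=\cK\tw a$ with $\cK$ lisse, and let $t'_K$ be
$t_K$ multiplied by the characteristic function of $Z^\circ$.

\begin{lem}\label{lem:orth}
We have $|t'_K|\ll q^{-a/2}$, $\|t_K-t'_K\|=o(1)$ and $\|t_K\|=1+o(1)$. If $K$
is not constant, then $\|t_K-t_K^\circ\|=o(1)$. If $K$ is not self-dual, then
$\sum t_K'^{\,2}=o(1)$.
\end{lem}

\begin{proof}
On a stratum of dimension $s$ in $Z\setminus Z^\circ$, the stalks of $K$ lie in
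degrees $\leq-s-1$, so $|t_K|^2\ll q^{-s-1}$. This gives the second estimate.
The others follow from the facts just recalled, applied to $\cK$,
$\cK\otimes\cK^\vee$ and $\cK\otimes\cK$.
\end{proof}

From now on $P=\bbP(V)$ is the space of lines in a vector space of dimension
$n+1\geq2$. Since $G(F)$ is doubly transitive on $P(F)$, Schur's relations show
that, for functions $\alpha,\beta$ on $P(F)$, the function
$g\mapsto\sum_x\alpha(x)\beta(gx)$ has
\begin{equation}\label{eq:schur}
\text{mean}\quad\frac{\sum\alpha\cdot\sum\beta}{\#P(F)},
\qquad
\text{variance}\quad\frac{\|\alpha^\circ\|^2\|\beta^\circ\|^2}{\#P(F)-1}.
\end{equation}

\subsection{Brylinski's transform}\label{sec:brylinski}

Let $p,p^\vee$ be the projections from the incidence variety to $P,P^\vee$, and
put $\Rad K=Rp^\vee_*p^*K\tw{n-1}$. On trace functions,
\[
(\Rad t)(\xi)=u^{1-n}\sum_{x\in\xi}t(x),\qquad \Rad\Rad t\equiv t.
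\]
The functor $\Rad$ commutes with duality and preserves purity and weight. Modulo
constant complexes it is a perverse $t$-exact equivalence
(\cite[\S5]{Bry86}, \cite[Chapter IV]{KW01}). Thus a non-constant simple pure
sheaf $K$ determines a non-constant simple pure sheaf $\wh K$ with
$t_{\wh K}\equiv\Rad t_K$. Geometrically, $\Rad K$ is the sum of $\wh K$ and a
constant complex. The operation $K\mapsto\wh K$ is an involution. It preserves
self-duality, and it preserves linearity, since it exchanges a linear subspace
with its annihilator.

For a function $f$ on $P(F)$, put
\[
\Phi f(\xi)=q^{-(n+1)/2}\Bigl(q\sum_{x\in\xi}f(x)-\sum_xf(x)\Bigr).
\]
This is the unitary Fourier transform of $f$, viewed as a homogeneous function
on $V(F)$ vanishing at $0$. It is an isometry between the spaces of functions of
mean zero, and it multiplies constants by $-q^{-(n+1)/2}$. Moreover,
\begin{equation}\label{eq:Phi}
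\Phi(t_K^\circ)=\pm t_{\wh K}^\circ.
\end{equation}

\subsection{Varieties with many lines}

A \emph{quadric} is a variety of degree $2$. A \emph{scroll} is a variety which
is a union of linear spaces of codimension one in it. The next lemma is due to
B.~Segre \cite{Seg48} in characteristic zero. The argument below works over any
algebraically closed field.

\begin{lem}\label{lem:segre}
An irreducible non-linear variety $W\subset P$ which does not have few lines is
a quadric or a scroll, of dimension at least $2$.
\end{lem}

\begin{proof}
Clearly $b=\dim W\geq2$. The closure of the set of pairs of distinct points
spanning a line of $W$ has a component $D\subset W\times W$ of dimension at
least $2b-1$. If $D$ did not dominate the first factor, it would be $W'\times W$
for a divisor $W'$. Then $W'$ would lie in the vertex of $W$, and $W$ would be
linear. So the lines through a general point $x$ sweep out a cone with a
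component of dimension $b-1$. If for general $x$ such a component is linear,
then $W$ is a scroll. Otherwise a general surface section $S$ of $W$ contains
two lines through its general point. It is enough to prove that $\deg S\leq2$.

Suppose that $S$ is not a plane. There are irreducible one-parameter families of
lines $\mathcal A,\mathcal B$, possibly equal, such that a general point of $S$
lies on a line of $\mathcal A$ and on a different line of $\mathcal B$. The
incident pairs form a two-dimensional subset of $\mathcal A\times\mathcal B$, so
every line of $\mathcal A$ meets every line of $\mathcal B$. If the lines of
$\mathcal B$ met pairwise, they would have a common point $v$. Then $S$ would be
the plane spanned by $v$ and a general line of $\mathcal A$. Hence $\mathcal B$
contains three pairwise skew lines. Their common transversals cover $S$, so $S$
lies in a $\bbP^3$ and in the quadric through the three lines.
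\end{proof}

\section{A Radon transform from the Segre variety to $G$}

\subsection{The transform of a pair of sheaves}

Let $\sigma:P\times P^\vee\hookrightarrow\bbP(V\otimes V^*)$ be the Segre
embedding. The dual of its target is $\bbP(\End V)$, which contains $G$ as an
open subset. The hyperplane $g$ cuts out the locus $\xi(gx)=0$.

\begin{defn}
For non-constant simple pure sheaves $L,K$ on $P$, put
\[
M(L,K)=\bigl(\sigma_*(L\boxtimes\wh K)\bigr)^{\wedge},
\qquad s_{L,K}=u^{\dim G}\,t_{M(L,K)}.
\]
\end{defn}

Thus $M(L,K)$ is a non-constant simple pure sheaf on $\bbP(\End V)$, and
\begin{equation}\label{eq:s-all}
s_{L,K}(g)\equiv u\sum_{\xi(gx)=0}t_L(x)\,t_{\wh K}(\xi).
\end{equation}
Summing first over $\xi$ gives
\begin{equation}\label{eq:s-G}
s_{L,K}(g)\equiv u^n\sum_xt_L(x)\,t_K(gx)\qquad\text{on }G.
\end{equation}
The right side is the trace function of the complex
\[
C(L,K)=R\,\mathrm{pr}_{G*}\,\mu^*(L\boxtimes K)\tw{-n},
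\qquad \mu:G\times P\to P\times P,\quad\mu(g,x)=(x,gx),
\]
whose stalk cohomology groups are those of Notations~\ref{nota:main}.

\begin{lem}\label{lem:structure}
Write $M=M(L,K)$.
\begin{enumerate}[(a)]
\item $M|_G$ is non-zero and non-constant. Geometrically, $C(L,K)[\dim G]$ is
the sum of $M|_G$ and a constant complex.
\item Inversion in $G$ exchanges $M(L,K)|_G$ and $M(K,L)|_G$.
\item If $d<0$ or $\wh d<0$, then $M$ vanishes generically.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:schur} and Lemma~\ref{lem:orth}, the function \eqref{eq:s-G} is not
constant for large $q$. This proves the first assertion. The map $\mu$ is smooth
and $\mathrm{pr}_G$ is proper, so $C(L,K)\tw{\dim G}$ is pure of weight $0$. Its
perverse cohomology sheaves have distinct weights, and therefore do not cancel
in the Grothendieck group. By \eqref{eq:s-G}, its only non-constant constituent
is $M|_G$, in degree $0$. The decomposition theorem \cite[5.3.8, 5.4.5]{BBD82}
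now gives (a). Part (b) follows from the symmetry of \eqref{eq:s-G}. If $d<0$,
then $C(L,K)$ vanishes generically. Since transposition identifies $M(L,K)$ with
$M(\wh K,\wh L)$, the case $\wh d<0$ follows as well.
\end{proof}

On a dense open subset $U\subset G$ we therefore have $M=\cV\tw{\dim G}$, where
$\cV$ is lisse and pure of weight $0$, with trace function $s_{L,K}$. By
Lemma~\ref{lem:orth}, the mean of $s_{L,K}$ on $G(F)$ is $o(1)$. Hence,
uniformly on $G(F)$,
\begin{equation}\label{eq:s-circ}
s_{L,K}(g)=u^n\sum_xt_L^\circ(x)\,t_K^\circ(gx)+o(1).
\end{equation}

\subsection{Sums over collinear quadruples}

The \emph{type} of a collinear quadruple $(x_1,x_2,x_3,x_4)$ of $F$-points, with
$x_1\neq x_2$ and $x_3\neq x_4$, is its $\mathrm{PGL}_2(F)$-orbit in
$\bbP^1(F)^4$. Two types involve only two distinct points, and their stabilizers
have order $q-1$. Let $\Omega$ be the set of the other types. They involve three
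or four distinct points and have trivial stabilizer. For a function $f$ on the
$F$-points of a projective space, put
\[
C_f(\omega)=\sum_{(x_i)\text{ of type }\omega}
f(x_1)\overline{f(x_2)}\,\overline{f(x_3)}f(x_4).
\]

\begin{lem}\label{lem:l1}
If $W=\Supp L$ has few lines and $f=t'_L$, then
$\sum_{\omega\in\Omega}|C_f(\omega)|\ll1$.
\end{lem}

\begin{proof}
There are $O(q^{2b})$ lines through two points of $W(F)$. Each one not contained
in $W$ carries $O(1)$ quadruples of points of $W$. There are $O(q^{2b-4})$ lines
in $W$, each carrying $O(q^4)$ quadruples. Finally $|f|^4\ll q^{-2b}$.
\end{proof}

\begin{lem}\label{lem:sup}
Let $K$ be a simple pure sheaf on a projective space, and let $f=t'_K$. Then,
uniformly in $\omega\in\Omega$, we have $C_f(\omega)\ll q$. If $K$ is not
linear, we have $C_f(\omega)\ll q^{1/2}$.
\end{lem}

\begin{proof}
Let $Z=\Supp K$ have dimension $a$. A quadruple of type $\omega$ is determined
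by three of its distinct points, and $Z(F)$ contains $O(q^{2a+1})$ collinear
triples of distinct points. This gives the first bound. If $Z$ is not linear,
the pairs spanning a line of $Z$ lie in a proper closed subset of $Z\times Z$.
There are then only $O(q^{2a})$ such triples, and $C_f(\omega)\ll1$.

It remains to treat the case where $Z=\bbP^a$, $a\geq1$, and $\cK$ is not
constant. Put $h=u^af$. For a line $\lambda\subset Z$ over $F$, put
$\sigma_\lambda=\sum_{x\in\lambda}h(x)$. Since $\sum h\ll q^{a-1/2}$ and two
points lie on one line,
\begin{equation}\label{eq:lines}
\sum_\lambda|\sigma_\lambda|^2
\ll\Bigl|\sum h\Bigr|^2+q^{a-1}\sum|h|^2\ll q^{2a-1}.
\end{equation}
We claim that the contribution of $\lambda$ to $C_h(\omega)$ is
$O(q|\sigma_\lambda|^2+q^{5/2})$. As there are $O(q^{2a-2})$ lines,
\eqref{eq:lines} will then give $C_h(\omega)\ll q^{2a+1/2}$, as required.

If $\omega$ involves three points, fix the repeated point. The sum over the
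other two is $O(|\sigma_\lambda|^2+q)$, which proves the claim.

Suppose that $\omega$ involves four points. We may assume that $\lambda$ meets
$Z^\circ$. The set $S$ of geometric points of $\lambda\setminus Z^\circ$ then has
bounded size. Let $c$ be the Frobenius trace on the constant part of the
geometrically semisimple sheaf $\cK|_{\lambda\cap Z^\circ}$, so that
$\sigma_\lambda=qc+O(q^{1/2})$. Given $x_1\neq x_2$ on $\lambda$, the quadruples
of type $\omega$ are those with $x_3\neq x_1,x_2$ and $x_4=\gamma x_3$. Here
$\gamma$ is the automorphism of $\lambda$ fixing $x_1$ and $x_2$, with a
multiplier $\neq0,1$ depending only on $\omega$. For all but $O(q)$ pairs
$(x_1,x_2)$ we have $\gamma S\cap S=\emptyset$. Every non-trivial geometric
constituent of $\cK|_\lambda$ is ramified at a point of $S$, since $\bbP^1$ is
simply connected, whereas $\gamma^*\cK|_\lambda$ is then unramified on $S$. For
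these pairs, Deligne's theorem gives
\[
\sum_{x\in\lambda}\overline{h(x)}h(\gamma x)=q|c|^2+O(q^{1/2}).
\]
The implied constants are uniform, because the cohomology groups involved are
stalks of fixed constructible sheaves on the variety of pairs
$(\lambda,\gamma)$. Summing over $(x_1,x_2)$ gives $O(q^3|c|^2+q^{5/2})$. As $c$
is bounded, this proves the claim.
\end{proof}

\subsection{The fourth moment}

\begin{prop}\label{prop:moment}
Suppose that $W$ has few lines and that $d,\wh d\geq1$.
\begin{enumerate}[(a)]
\item $\cV\neq0$, whether or not $K$ is linear.
\item If $K$ is not linear, then $\dim\End_\Gamma(\cV\otimes\cV^\vee)\leq3$. The
dimension is at most $2$ unless $K$ and $L$ are both self-dual.
\end{enumerate}
\end{prop}

\begin{proof}
Put $f=t'_L$ and $\varphi=t'_{\wh K}$. We take $g$ uniformly distributed in
$\End V(F)$. With probability $1-O(q^{-1})$ it is invertible, with class in $U$.
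Fix a non-trivial additive character $\psi$ of $F$. For $x\in P(F)$ and
$\xi\in P^\vee(F)$, put
\[
e_{x,\xi}(g)=\sum_{0\neq T\in x\otimes\xi}\psi(\operatorname{tr}gT)
=q\cdot\mathbf 1_{\xi(gx)=0}-1.
\]
These functions are orthogonal, of mean square $q-1$. Define
\[
S=(q-1)^{-1/2}\sum_{x,\xi}f(x)\varphi(\xi)e_{x,\xi}.
\]
With $\kappa=q^{(n+1)/2}(q-1)^{-1/2}$ we have, for invertible $g$,
\[
S(g)=\kappa\sum_xf(x)\,\Phi\varphi(gx)
=\kappa\sum_\xi\Phi f(\xi g)\,\varphi(\xi).
\]
The mean of $S$ on $G(F)$ is $O(q^{-1/2})$, by \eqref{eq:schur} and the action
of $\Phi$ on constants. So Lemma~\ref{lem:orth}, \eqref{eq:schur},
\eqref{eq:Phi} and \eqref{eq:s-circ} give
\begin{equation}\label{eq:S-s}
S=\pm s_{L,K}+o(1)\quad\text{in }L^2(G(F)).
\end{equation}

Expand $|S|^2$ as a sum over two pairs $(x,\xi)$ and $(y,\eta)$, and write
\[
|S|^2=\Psi+\Psi_1+\Psi_2-\Psi_{12}.
\]
Here $\Psi_1$ collects the terms with $x=y$, $\Psi_2$ those with $\xi=\eta$,
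$\Psi_{12}$ those with both equalities, and $\Psi$ those with neither.

\textbf{The diagonal terms.}
We show that $\Psi_1$, $\Psi_2$ and $\Psi_{12}$ tend to $1$ in probability. For
invertible $g$,
\[
\Psi_1(g)=\kappa^2\sum_x|f(x)|^2\,|\Phi\varphi(gx)|^2.
\]
We have $\kappa^2\sim\#P(F)$, and $\Phi\varphi=\pm t'_K+o(1)$ in $\ell^2$. By
the formula for the mean in \eqref{eq:schur}, replacing $|\Phi\varphi|^2$ by
$|t'_K|^2$ changes $\Psi_1$ by $o(1)$ in $L^1(G(F))$. The new function has mean
$1+o(1)$ and variance
\[
\ll q^n\,\|t'_L\|_4^4\,\|t'_K\|_4^4\ll q^{n-b-a}=q^{-d}.
\]
The same argument applies to $\Psi_2$, with variance $O(q^{-\wh d})$. Finally
$e_{x,\xi}^2=(q-1)+(q-2)e_{x,\xi}$. So $\Psi_{12}$ has mean
$\|f\|^2\|\varphi\|^2=1+o(1)$ and variance
$\ll q\|f\|_4^4\|\varphi\|_4^4\ll q^{1-b-\wh a}$. This tends to $0$, since
$b\geq d\geq1$ and $\wh a\geq\wh d\geq1$.

\textbf{The terms of rank two.}
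A tensor $T\in V\otimes V^*$ of rank $2$ determines lines $\lambda\subset P$ and
$\lambda'\subset P^\vee$. It also determines an isomorphism
$\tau:\lambda\to\lambda'$, which sends $x$ to the contraction of $T$ with a
linear form on the plane over $\lambda$ that vanishes at $x$. Each triple
$(\lambda,\lambda',\tau)$ arises from $q-1$ tensors. The tensor $T$ lies in
$x\otimes\xi+y\otimes\eta$ exactly when $x\neq y$ lie on $\lambda$,
$\xi=\tau y$ and $\eta=\tau x$. Hence
\[
\Psi(g)=\frac1{q-1}\sum_{\operatorname{rk}T=2}\psi(\operatorname{tr}gT)
\sum_{x\neq y\in\lambda}
f(x)\overline{f(y)}\,\overline{\varphi(\tau x)}\varphi(\tau y).
\]
In particular $\bbE\Psi=0$. Apply Plancherel's formula, and count the
isomorphisms $\tau$ carrying one quadruple to another. This gives
\begin{align*}
\bbE|\Psi|^2={}&\bigl(\|f\|^4-\|f\|_4^4\bigr)
\bigl(\|\varphi\|^4-\|\varphi\|_4^4\bigr)
+\Bigl(\bigl|{\textstyle\sum}f^2\bigr|^2-\|f\|_4^4\Bigr)
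\Bigl(\bigl|{\textstyle\sum}\varphi^2\bigr|^2-\|\varphi\|_4^4\Bigr)\\
&+\frac1{q-1}\sum_{\omega\in\Omega}C_f(\omega)\overline{C_\varphi(\omega)}.
\end{align*}
The first term tends to $1$. The second is at most $\varepsilon+o(1)$, where
$\varepsilon=1$ if $K$ and $L$ are both self-dual and $\varepsilon=0$ otherwise.
By Lemmas~\ref{lem:l1} and~\ref{lem:sup}, the third is $O(1)$. It is
$O(q^{-1/2})$ if $K$, and hence $\wh K$, is not linear.

\textbf{Conclusion.}
Let $s$ be the trace function of $\cV$, extended by zero to $\End V(F)$. It is
bounded by $r$. By \eqref{eq:S-s} and the analysis of the diagonal terms,
$|s|^2-(1+\Psi)$ tends to $0$ in probability. It is bounded in $L^2$, so it
tends to $0$ in $L^1$. Thus $\bbE|s|^2\to1$, which proves (a). Moreover,
\[
\bbE|s|^4=\bbE\bigl(|s|^2(1+\Psi)\bigr)+o(1)
\leq\bigl(\bbE|s|^4\bigr)^{1/2}\bigl(1+\bbE|\Psi|^2\bigr)^{1/2}+o(1).
\]
If $K$ is not linear, we get $\limsup\bbE|s|^4\leq2+\varepsilon$. Part (b)
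follows from \eqref{eq:limsup}.
\end{proof}

We now apply Larsen's alternative \cite[Theorem 1.1.6]{Kat04}, whose short proof
we recall.

\begin{thm}\label{thm:alternative}
Suppose that $W$ has few lines, that $K$ is not linear, and that
$d,\wh d\geq1$. Then $\cV\neq0$, and Theorem~\ref{thm:main}(i) holds.
\end{thm}

\begin{proof}
Suppose that $\Gamma$ is infinite. Its Lie algebra $\mathfrak g$ is non-zero and
semisimple, so $r\geq2$. If $K$ or $L$ is not self-dual,
Proposition~\ref{prop:moment} shows that $\mathfrak{sl}_r$ is an irreducible
$\Gamma$-module, and so $\mathfrak g=\mathfrak{sl}_r$. If both are self-dual,
then so are $M(L,K)$ and $\cV$, and $\Gamma$ preserves a non-degenerate
symmetric or alternating form. For $r=2$ we must have
$\mathfrak g=\mathfrak{sp}_2$. For $r\geq3$, the module $\cV\otimes\cV$ is a sum
of three non-zero submodules, one of which is the Lie algebra of the form. By
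Proposition~\ref{prop:moment} all three are irreducible, so this Lie algebra is
$\mathfrak g$.
\end{proof}

\section{The monodromy is infinite}

\subsection{Variation on linear sections}

Let $K$ be a non-constant simple pure sheaf on $P$. For an $e$-plane
$\Lambda\subset P$ over $F$, put
\[
\rho_e^K(\Lambda)=q^{(n-e)/2}\sum_{x\in\Lambda}t_K^\circ(x).
\]
Double transitivity gives $\bbE|\rho^K_e|^2\ll1$. The mean of $\rho^K_e$ over
the $e$-planes in a given $(e+1)$-plane $\Lambda'$ is
$O(q^{-1/2})\rho^K_{e+1}(\Lambda')$.

\begin{defn}
For $0\leq e\leq n-1$, we say that $K$ \emph{varies on $e$-planes} if $\rho^K_e$
does not tend to $0$ in probability.
\end{defn}

\begin{lem}\label{lem:no-variation}
Let $O$ be a dense open subset of the variety of flags
$\Lambda\subset\Lambda'$ of dimensions $e$ and $e+1$. Suppose that, for every
$F$, the function $\rho^K_e(\Lambda)$ on $O(F)$ depends only on $\Lambda'$. Then
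$K$ does not vary on $e$-planes.
\end{lem}

\begin{proof}
Call this function $c(\Lambda')$. Let $\pi(\Lambda')$ be the proportion of the
flags ending in $\Lambda'$ that lie in $O$, so that $\pi\to1$ in probability.
The product $c\pi$ is the conditional mean of $\rho^K_e$, minus the conditional
mean of $\rho^K_e\mathbf 1_{O^c}$. Both have $L^1$ norm $O(q^{-1/2})$, the
second by the Cauchy--Schwarz inequality. Hence $c\to0$ in probability.
\end{proof}

\begin{lem}\label{lem:range}
Let $a$ and $\wh a$ be the dimensions of the supports of $K$ and $\wh K$.
\begin{enumerate}[(a)]
\item $K$ varies on $e$-planes if and only if $\wh K$ varies on
$(n-1-e)$-planes.
\item If $K$ is not linear, then it varies on $e$-planes for $e=n-a$ and for
$e=\wh a-1$. Moreover $n-a\leq\wh a-1$.
\item If $\Supp K$ has few lines, then $K$ varies on $e$-planes whenever
$n-a\leq e\leq\wh a-1$.
\end{enumerate}
\end{lem}

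\begin{proof}
(a) Poisson summation and \eqref{eq:Phi} give
$\rho^K_e(\Lambda)=\pm\rho^{\wh K}_{n-1-e}(\Lambda^\perp)$.

(b) The $(n-a)$-planes in a dense open subset $O$ of the Grassmannian meet
$Z=\Supp K$ transversally and inside $Z^\circ$. Let $I\to O$ be the resulting
finite \'etale cover, and let $\mathcal F$ be the direct image of the pullback
of $\cK$ to $I$. It is pure of weight $0$ and has rank
$\deg Z\cdot\operatorname{rk}\cK$. Since $I$ is dense and open in a Grassmann
bundle over $Z^\circ$, the sheaves $\mathcal F$ and $\cK$ have the same
geometric invariants. As $K$ is not linear, $\mathcal F$ is therefore not
constant. By \eqref{eq:limsup}, applied to the endomorphisms of its non-constant
part, the variance of the bounded function $t_{\mathcal F}$ does not tend to
$0$. On $O(F)$ the function $\rho^K_{n-a}$ is $\pm t_{\mathcal F}$ plus a
constant. So $K$ varies on $(n-a)$-planes.

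Applying this to $\wh K$ and using (a) gives the case $e=\wh a-1$. If $e<n-a$, a
general $e$-plane misses $Z$, and Lemma~\ref{lem:no-variation} shows that $K$
does not vary on $e$-planes. Hence $\wh a-1\geq n-a$.

(c) By (b) we may assume that $n-a<e<\wh a-1$. Let $K'=\Ql\tw e$ on an $e$-plane
$\Lambda_0$. For the pair $(K,K')$ the integers $d$ and $\wh d$ are $a+e-n$ and
$\wh a-1-e$, and both are positive. By Proposition~\ref{prop:moment}(a), the
function $s_{K,K'}$ is, on a dense open set, the trace function of a non-zero
geometrically irreducible local system of weight $0$. So it does not tend to $0$
in probability. By \eqref{eq:s-circ} it equals
$\pm\rho^K_e(g^{-1}\Lambda_0)+o(1)$.
\end{proof}

For a subspace $B\subset V$ of dimension $m+1$, put
$K_B=K|_{\bbP(B)}\tw{m-n}$. For $B$ in a dense open subset of the Grassmannian,
$K_B$ is perverse and pure of weight $0$. Indeed, the pullback of $K$ to the
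universal $m$-plane is pure and perverse up to shift, and restriction to a
general fibre commutes with duality by generic base change.

\begin{lem}\label{lem:selection}
Let $1\leq m\leq n$, and suppose that $K$ varies on $(m-1)$-planes. After a
finite extension of $k_0$, there is a $B$ of dimension $m+1$ such that $K_B$ is
perverse, all its constituents are simple pure sheaves, and one of them is a
non-constant sheaf $K'$ with $\Supp\wh{K'}=\bbP(B)^\vee$.
\end{lem}

\begin{proof}
The complex with stalks $R\Gamma(\Lambda,K)$ has lisse cohomology on a dense
open set $O$ of $(m-1)$-planes. Suppose that, for every general $B$, no
geometric constituent of $K_B$ has the stated property. Then $\Rad K_B$ is
geometrically the sum of a constant complex and a complex with proper support.
The latter is lisse on $O\cap\bbP(B)^\vee$, and so vanishes there. Thus
$\rho^K_{m-1}$ is constant on the rational points of $O\cap\bbP(B)^\vee$. This
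contradicts Lemma~\ref{lem:no-variation}. So a suitable $B$ exists, and after
enlarging $k_0$ all constituents of $K_B$ are geometrically simple.
\end{proof}

\subsection{Integrality and degenerate matrices}

A complex on a variety over $k_0$ is \emph{integral} if the Frobenius
eigenvalues on all its stalk cohomology groups, at all closed points, are
algebraic integers. This property is stable under pullback and truncation. We
use Deligne's integrality theorem: \emph{$Rj_*$ preserves integrality for every
morphism $j$ of varieties over a finite field}. It is proved in \cite{Del73}
assuming resolution of singularities, an assumption removed by de Jong's
theorem; see \cite[\S4]{Ill06} and \cite{Zhe08}. An intermediate extension of a
lisse sheaf is built from direct images and truncations \cite[2.1.11]{BBD82}.
Hence a simple perverse sheaf is integral as soon as it is integral on a dense
open subset of its support.

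\begin{lem}\label{lem:integral}
Write the class of an integral complex as $\sum n_S[S]$, over the simple
perverse sheaves $S$ over $k_0$. Then every $S$ with $n_S\neq0$ is integral.
\end{lem}

\begin{proof}
We prove this for any integer combination of classes of integral sheaves, by
induction on the number of non-zero $n_S$. Choose such an $S$ with maximal
support. On a small dense open subset of its support, the irreducible lisse
sheaf underlying $S$ occurs in the class with non-zero coefficient. It is
therefore a subquotient of an integral sheaf. So $S$ is integral, and we may
subtract $n_S[S]$.
\end{proof}

\begin{prop}\label{prop:infinite}
Suppose that $\cV\neq0$, that $L$ varies on $e$-planes, and that $K$ varies on
$e'$-planes, where $e+e'=n-1$. Then $\Gamma$ is infinite.
\end{prop}

\begin{proof}
Suppose that $\Gamma$ is finite. After twisting $K$ by a constant of weight $0$,
we may assume that $\det\cV$ has finite order. A power of any Frobenius element
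centralizes $\Gamma$ and hence is scalar, so the Frobenius eigenvalues of $\cV$
are roots of unity. Therefore $M(L,K)\tw{-\dim G}$, whose trace function is
$s_{L,K}$, is integral on all of $\bbP(\End V)$.

\textbf{Matrices of rank $m+1$.}
Put $m=e'+1$. By Lemma~\ref{lem:range}(a), both $K$ and $\wh L$ vary on
$(m-1)$-planes. Enlarge $k_0$, and choose $B\subset V$ for $K$ and
$A^\perp\subset V^*$ for $\wh L$ as in Lemma~\ref{lem:selection}. Put $V'=V/A$,
so that $\bbP(A^\perp)=\bbP(V')^\vee$. List the non-constant constituents of
$K_B$ as $K_j$, and those of $(\wh L)_{A^\perp}$ as $\wh L_i$, with
multiplicity. We number them so that $\wh K_1$ and $L_1$ have full support.

For $y\in\bbP(V')$, let $h(y)$ be the sum of $t_L$ over the fibre at $y$ of
$P\setminus\bbP(A)\to\bbP(V')$. For $\xi\in\bbP(A^\perp)$,
\[
(\Rad h)(\xi)\equiv u^{1-m}\sum_{x\in P,\ \xi(x)=0}t_L(x)
\equiv u^{n-m}t_{\wh L}(\xi)\equiv\sum_it_{\wh L_i}(\xi).
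\]
Applying $\Rad$ again gives $h\equiv\sum_it_{L_i}$.

Let $G'\subset\bbP(\End V)$ be the locus of matrices with kernel $A$ and image
$B$. It is the variety of isomorphisms $\bbP(V')\to\bbP(B)$, which we identify
with $\mathrm{PGL}_{m+1}$ by choosing bases. In \eqref{eq:s-all}, the points
$x\in\bbP(A)$ contribute a constant on $G'$. Summing over $\xi$ for the other
points $x$, we obtain on $G'$
\[
s_{L,K}(g)\equiv u^n\sum_yh(y)\,t_K(gy)
=u^m\sum_yh(y)\,t_{K_B}(gy)
\equiv\sum_{i,j}s_{L_i,K_j}(g),
\]
where the last step is \eqref{eq:s-G}. By Lemma~\ref{lem:structure}(a), the
sheaves $M(L_i,K_j)|_{G'}$ are simple and non-constant, and they all occur here
with the same sign. So Lemma~\ref{lem:integral} shows that
$M(L_1,K_1)\tw{-\dim G'}$ is integral on $G'$.

\textbf{Inversion, and matrices of rank one.}
By Lemma~\ref{lem:structure}(b), $M(K_1,L_1)\tw{-\dim G'}$ is integral on the
open set of isomorphisms in $\bbP(\operatorname{Hom}(B,V'))$. Since it is a
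shifted simple perverse sheaf which is non-zero on that set, it is integral
everywhere. Restrict it to the rank one maps $y\otimes\eta$, with
$(y,\eta)\in\bbP(V')\times\bbP(B)^\vee$. The condition $\xi(gx)=0$ in
\eqref{eq:s-all} now says that $\eta(x)=0$ or $\xi(y)=0$. Inclusion--exclusion
gives
\[
s_{K_1,L_1}(y\otimes\eta)
=-u^{2m-1}\,t_{L_1}(y)\,t_{\wh K_1}(\eta)+\alpha(y)+\beta(\eta),
\]
where $\alpha$ and $\beta$ are trace functions of classes on the two factors.
The simple sheaf $L_1\boxtimes\wh K_1$ is not pulled back from either factor. By
Lemma~\ref{lem:integral}, its Tate twist by $(1-2m)/2$ is integral. But $L_1$
and $\wh K_1$ have full support, so their generic stalks are non-zero of weight
$-m$. We have found an algebraic integer all of whose conjugates have absolute
value $q^{-1/2}$, which is absurd.
\end{proof}

\begin{thm}\label{thm:infinite}
Under the hypotheses of Theorem~\ref{thm:main}, the group $\Gamma$ is infinite
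if $Z$ has few lines or if $a\leq\wh b$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:range}, $L$ varies on $e$-planes for all $e$ in the non-empty
interval $[n-b,\wh b-1]$. If $Z$ has few lines, then $K$ varies on $e'$-planes
for all $e'$ in the non-empty interval $[n-a,\wh a-1]$. The sums $e+e'$ fill the
interval $[n-d,n+\wh d-2]$, which contains $n-1$. If instead $a\leq\wh b$, take
$e'=n-a$ and $e=a-1$. In either case Proposition~\ref{prop:infinite} applies.
\end{proof}

\begin{cor}\label{cor:cases}
Both assertions of Corollary~\ref{cor:intro} hold.
\end{cor}

\begin{proof}
(i) We first check that $W$ has few lines. This is clear for $n=2$. For $n=3$, a
line on $W$ has self-intersection $2-\deg W<0$, so there are finitely many. For
$n\geq4$, the linear spaces in $W$ have dimension at most $(n-1)/2<n-2$, so $W$
is not a scroll and Lemma~\ref{lem:segre} applies.

A smooth hyperplane section of $W$ has non-zero primitive cohomology. It has no
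monodromy invariants, by the invariant cycle theorem \cite[6.2.12]{Del80} and
the weak Lefschetz theorem. Hence $\wh b=n$. It follows that $d=a-1\geq1$, that
$\wh d=\wh a\geq1$, and that $a\leq\wh b$. So Theorem~\ref{thm:main} applies.

(ii) We claim that $\wh b\geq b$. By \cite[\S3]{Bei16} (see \cite{Bar24} for
$\ell$-adic coefficients), the singular support of $\Rad L$ lies in the union of
the zero section and the Legendre transform of the conormal bundle of $W$. The
latter is irreducible of dimension $n$, and its base is the dual variety
$W^\vee$. The summand $\wh L$ is not lisse, and all components of its singular
support have dimension $n$ \cite[Theorem 1.3]{Bei16}. Hence
$W^\vee\subset\Supp\wh L$. By Zak's theorem on tangencies
\cite[Chapter I, \S2]{Zak93}, a smooth non-linear projective variety satisfies
$\dim W^\vee\geq\dim W$ in every characteristic. This proves the claim.

Likewise $\wh a\geq a$, so $\wh d\geq d\geq1$ and Theorem~\ref{thm:main}
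applies. A general $gW\cap Z$ is smooth \cite[Corollary 11]{Kle74}, and $\cV$ is
the orthogonal complement of the invariants in $\mathrm H^d(gW\cap Z)(d/2)$. The
cup product gives it a non-degenerate $(-1)^d$-symmetric form, which determines
the type of $\Gamma$.
\end{proof}

\begin{example}\label{ex:E7}
In odd characteristic, let $W\subset\bbP^6$ be the cone over the Veronese
surface, with its intersection complex, and let $Z$ be a smooth quadric
hypersurface, with constant coefficients. The only lines on $W$ are its rulings,
so $W$ has few lines. We have $d=2$. The two families of planes on a smooth
hyperplane section of $Z$ are exchanged by monodromy, so $\wh a=6$ and
$\wh d=\wh b\geq1$. A general $gW\cap Z$ is a del Pezzo surface of degree $2$,
and $\Gamma$ is finite. Thus the extra condition in Theorem~\ref{thm:main}(ii)
cannot be dropped.
\end{example}

\section{Arithmetic corollaries}\label{sec:arithmetic}

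\subsection{Sato--Tate laws}

\begin{cor}\label{cor:sato-tate}
Assume the hypotheses of Theorem~\ref{thm:main}, and let $\Gamma_c$ be a maximal
compact subgroup of $\Gamma(\mathbb C)$. After a constant twist of $K$ of weight
$0$ and a finite extension of $k_0$, the sums
\[
u^n\sum_{x\in P(F)}t_L^\circ(x)\,t_K^\circ(gx),\qquad g\in G(F),
\]
converge in distribution to the trace of a Haar-random element of $\Gamma_c$.
Under either condition of Theorem~\ref{thm:main}(ii), the group $\Gamma_c^0$ is
$\mathrm{SU}(r)$, $\mathrm{USp}(r)$ or $\mathrm{SO}(r)$, with $r\geq2$.
\end{cor}

\begin{proof}
Twist $K$ so that $\det\cV$ has finite order. The arithmetic monodromy group
normalizes the irreducible group $\Gamma$, whose identity component is
semisimple, and so contains $\Gamma$ with finite index. After a finite extension
of $k_0$ the two groups agree. Now apply Deligne's equidistribution theorem
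\cite[Theorem 9.2.6]{KS99} on $U$, together with \eqref{eq:s-circ}. The
complement of $U(F)$ has density $O(q^{-1})$.
\end{proof}

\begin{cor}\label{cor:points}
Let $W,Z\subset P$ be smooth geometrically connected projective varieties with
few lines, and let $d\geq1$. If $d$ is odd, then
\[
q^{-d/2}\left(\#(gW\cap Z)(F)-\frac{\#W(F)\,\#Z(F)}{\#P(F)}\right),
\qquad g\in G(F),
\]
converges in distribution to the trace of a Haar-random element of
$\mathrm{USp}(r)$. If $d$ is even, the same holds with $\mathrm O(r)$ or
$\mathrm{SO}(r)$, after an extension of $k_0$ of degree at most $2$.
\end{cor}

\begin{proof}
The displayed quantity is $(-1)^d$ times the sum in
Corollary~\ref{cor:sato-tate}, and the sign is harmless because
$-1\in\mathrm{USp}(r)$. The arithmetic monodromy group preserves the cup
product. By Corollary~\ref{cor:cases} it equals $\Gamma$ if $d$ is odd, and it
contains $\Gamma$ with index at most $2$ if $d$ is even.
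\end{proof}

\subsection{Strictness of the sign inequality}

\begin{cor}\label{cor:strict}
Let $W_0,Z_0\subset P$ be smooth geometrically connected affine subvarieties.
Suppose that the intersection complexes $L,K$ of their closures satisfy the
hypotheses of Theorem~\ref{thm:main}. Then, for generic $g$,
\[
(-1)^d\chi(gW_0\cap Z_0)\geq r>0.
\]
\end{cor}

\begin{proof}
Let $i$ and $j$ be the inclusions of $W_0$ and $Z_0$, and put $L'=i_!\Ql[b]$ and
$K'=Rj_*\Ql[a]$. These are perverse, with $L$ and $K$ among their geometric
constituents. Up to inversion in $G$ and a Tate twist, $C(L',K')[\dim G]$ is the
Radon transform of \cite[\S3]{RS25}. It is proved there to be perverse, of
generic rank $(-1)^d\chi(gW_0\cap Z_0)$. By Lemma~\ref{lem:structure}(a), its
geometric class is, modulo constant sheaves, the sum of the classes of
$M(L'',K'')|_G$ over the non-constant constituents $L''$ of $L'$ and $K''$ of
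$K'$. So $M(L,K)|_G$ is one of its constituents, and its generic rank is at
least $r$.
\end{proof}

\end{document}
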